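\documentclass[pre,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\br}{{\bf r}}
\newcommand{\bA}{{\bf A}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Exact Superfluid Flows in Bounded Two-Dimensional Bose-Einstein Condensates\\ and Their Critical Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact current-carrying solutions of the two-dimensional Gross-Pitaevskii equation in bounded hard-wall domains with any number of holes. The linear and nonlinear potentials are smooth and bounded, and the circulations can be prescribed. A sum-of-squares identity for the second variation of the energy yields a critical value $\nu_c$ of the winding parameter $\nu$, expressed through complete elliptic integrals. In every such domain the flow is nonlinearly stable if $\nu^2\le\nu_c^2$ and energetically unstable if $\nu^2\ge\nu_c^2+1/3$. In a straight channel the threshold is exactly $\nu_c$. This proves that the Landau critical velocity of a hard-wall channel of any width equals its long-wave sound speed.
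\end{abstract}

\maketitle

\section{Introduction}

Exact solutions of the Gross-Pitaevskii (GP) equation with spatially varying coefficients serve to design traps in which a Bose-Einstein condensate (BEC) takes a desired state. They have been obtained by similarity reductions~\cite{BB} and by solving the inverse problem for the potential~\cite{MS}, and they include axially symmetric vortex modes~\cite{Wu}. Yan, Konotop, Yulin, and Liu~\cite{YKYL} brought two-dimensional (2D) domains with impenetrable walls into this framework by mapping the domain conformally onto a half-plane. Their construction has three limitations. First, a closed wall makes the potentials singular, so closed walls were excluded, and the examples have unbounded domains and unbounded potentials. Second, the flows have no circulation, and the phase gradient was eventually set to zero. Third, stability was examined only by simulation, for states at rest in truncated potentials.

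Stability of a moving condensate is a question about its critical velocity. Stable currents in multiply connected domains are known to exist in the Ginzburg-Landau model with natural boundary conditions and large coupling~\cite{JM}, but neither the solutions nor the thresholds are explicit there. At a wall the density vanishes, so every flow along it is locally supersonic, and surface modes compete with sound. For harmonic, linear, and step potentials these modes can lower the Landau velocity considerably~\cite{FS,Anglin,KT}. For a single hard wall, Anglin~\cite{Anglin} found, numerically and by a long-wave expansion, that they do not, and the surface spectrum of this problem was later studied analytically~\cite{PF}. For two walls at a finite distance the density profile is well known, and it has been used to estimate the maximal speed of confined dark solitons~\cite{HI}. We know of no earlier exact determination of the Landau velocity in that case.

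In this paper all three limitations are removed. We keep the ansatz and the form of the potentials of Ref.~\cite{YKYL}, but replace the half-plane by an annulus and allow the map to be many-to-one. This gives persistent currents in bounded domains of any connectivity, with smooth bounded potentials. Our main result is a stability threshold in closed form that applies to all these domains. It rests on an identity that writes the second variation of the energy as a sum of squares, and on an inequality for elliptic functions that makes all the coefficients nonnegative up to the sound speed.

Section~II introduces the model and the solutions and states the result. Section~III gives examples, and Sec.~IV contains the proof. Section~V extends the method to linear and nonlinear potentials that are not proportional to each other. The Conclusion sums up and lists what remains open.

\section{The physical model and conformal mapping}

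We consider the GP equation
\begin{equation}\label{gp}
i\partial_t\Psi=\Big[-\tfrac12\nabla^2+V_{\rm ext}(\br)+g(\br)|\Psi|^2\Big]\Psi,\qquad \Psi|_{\partial D}=0,
\end{equation}
in a bounded connected domain $D\subset\mathbb{R}^2$ with smooth boundary. Its energy is
\begin{equation}\label{H}
H[\Psi]=\int_D\Big(\tfrac12|\nabla\Psi|^2+V_{\rm ext}|\Psi|^2+\tfrac12 g|\Psi|^4\Big)d\br .
\end{equation}

We call $D$ \emph{admissible} if there is an analytic function $F(z)$, $z=x+iy$, smooth and free of zeros in $\overline D$, such that $|F|=1$ on some components of $\partial D$ and $|F|=e^L>1$ on the others, with both cases present. We write
\begin{equation}\label{map}
\ln F=\eta+i\theta,\qquad \nabla\theta=\nabla^\perp\eta,\qquad |\nabla\eta|=|\nabla\theta|=|F'/F|,
\end{equation}
where $\nabla^\perp=(-\partial_y,\partial_x)$. The function $\eta$ is harmonic, and $0<\eta<L$ in $D$. Its conjugate $\theta$ is defined modulo $2\pi$. By the Hopf lemma the normal derivative of $\eta$ has a fixed sign on each component of $\partial D$, so $\theta$ has a nonzero increment along each of them. The map $F$ covers the annulus $1<|F|<e^L$ a certain number $\cN\geq1$ of times, possibly with branch points. Hence
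\begin{equation}\label{cover}
\int_D W(\eta,\theta)\,|\nabla\eta|^2d\br=\cN\int_0^{2\pi}\!\!\int_0^L W\,d\eta\,d\theta
\end{equation}
for any continuous $W$ that is $2\pi$-periodic in $\theta$.

Following Ref.~\cite{YKYL}, with repulsive interactions, we take
\begin{equation}\label{pot}
V_{\rm ext}=-\frac{\varepsilon}{2}|\nabla\eta|^2,\qquad g=\frac12|\nabla\eta|^2 .
\end{equation}
These potentials are now smooth and bounded in $\overline D$. For any integer $\nu$ one has $\nabla^2[\phi(\eta)e^{i\nu\theta}]=|\nabla\eta|^2(\phi''-\nu^2\phi)e^{i\nu\theta}$. Therefore
\begin{equation}\label{sol}
\Psi_\nu=\phi(\eta)\,e^{i\nu\theta}=\phi(\ln|F|)\,\big(F/|F|\big)^\nu
\end{equation}
is a stationary solution of Eq.~(\ref{gp}) provided that
\begin{equation}\label{ode}
-\phi''+\phi^3=\cE\phi,\qquad \phi(0)=\phi(L)=0,\qquad \cE=\varepsilon-\nu^2 .
\end{equation}
The positive solution of this problem is
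\begin{equation}\label{sn}
\phi=\sqrt{2m}\,\lambda\,\sn(\lambda\eta\,|\,m),\qquad \lambda=\frac{2K(m)}{L},\qquad \cE=(1+m)\lambda^2 .
\end{equation}
Here $m$ is the squared elliptic modulus, and $K(m)$ and $E(m)$ denote the complete elliptic integrals. Every $\cE>\pi^2/L^2$ determines a unique $m\in(0,1)$. The superfluid velocity is $\nu\nabla\theta$, so for $\nu\neq0$ the flow circulates around every hole.

To study stability we put $\Psi=\Psi_\nu+\xi$ with $\xi=(u+iv)e^{i\nu\theta}\in H^1_0(D)$ and real $u,v$. Expanding Eq.~(\ref{H}) and integrating by parts once, we get $H[\Psi]=H[\Psi_\nu]+\frac12Q+O(\|\nabla\xi\|^3)$ for small $\xi$, where $\|\cdot\|$ is the $L^2$ norm and
\begin{equation}\label{Q}
Q=\int_D\Big\{|\nabla u|^2+|\nabla v|^2+|\nabla\eta|^2\big[(3\phi^2-\cE)u^2+(\phi^2-\cE)v^2\big]+4\nu\,u\,\nabla\theta\cdot\nabla v\Big\}d\br .
\end{equation}
The same formulas describe the straight channel $0<x<L$, $y\in\mathbb{R}$. There $\eta=x$, $\theta=y$, the potentials are constant, and the velocity $\nu$ is any real number.

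We measure deviations from the flow by $\dist(\Psi)=\min_\alpha\|\nabla(\Psi-e^{i\alpha}\Psi_\nu)\|$, and define $\nu_c>0$ by
\begin{equation}\label{nuc}
\nu_c^2=\lambda^2\,\frac{\beta\,[\,2m-(1+m)\beta\,]}{m-\beta^2},\qquad \beta=1-\frac{E(m)}{K(m)} .
\end{equation}

\medskip\noindent{\bf Theorem.} {\it Let $\Psi_\nu$ be given by Eqs.~(\ref{sol}) and (\ref{sn}), with any $L>0$ and any $\cE>\pi^2/L^2$.

(i) If $D$ is admissible and $\nu^2\le\nu_c^2$, then $\Psi_\nu$ is a strict local minimum of $H$, up to a constant phase, and it is nonlinearly stable. More precisely, there are $\delta_0,C>0$ with the following property. If $\dist(\Psi(0))\le\delta_0$ and the potentials are real and differ from (\ref{pot}) by at most $\delta\in[0,\delta_0]$ at every point, then the solution of Eq.~(\ref{gp}) exists for all times and
\begin{equation}\label{stab}
\dist(\Psi(t))\le C\,[\dist(\Psi(0))+\delta],\qquad t\in\mathbb{R}.
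\end{equation}

(ii) If $D$ is admissible and $\nu^2\ge\nu_c^2+\frac13$, then $\Psi_\nu$ is not a local minimum of $H$, even at a fixed number of atoms. It is linearly unstable when the right-hand side of Eq.~(\ref{gp}) is multiplied by a damping factor $1-i\Gamma$, however small $\Gamma>0$ is.

(iii) In the straight channel, $Q\ge0$ for all compactly supported perturbations if and only if $|\nu|\le\nu_c$.}
\medskip

Squares of distinct nonnegative integers differ by at least one. For a given profile $\phi$, parts (i) and (ii) therefore decide every value of $|\nu|$ with at most one exception. The shape and connectivity of $D$ enter the criterion only through $L$. We shall also obtain the bounds
\begin{equation}\label{bounds}
\tfrac34\,m\lambda^2\le\nu_c^2<m\lambda^2 .
\end{equation}

\section{Examples of exact solutions}

\subsection{Rings of arbitrary shape}

Every smooth bounded doubly connected domain is conformally equivalent to an annulus, by a map that is smooth up to the boundary~\cite{conf}. All such domains are thus admissible, with $\cN=1$, and $\nu$ is the winding number. For instance, $F=(z+\sqrt{z^2-1})/r$ with $r>1$ describes the ring between two confocal ellipses. In this case $g=1/(2|z^2-1|)$ and $V_{\rm ext}=-\varepsilon g$.

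\subsection{Any number of holes with prescribed circulations}

Choose distinct points $z_1,\dots,z_M$ and nonzero integers $n_1,\dots,n_M$ of arbitrary signs, with nonzero sum. Put
\begin{equation}
P(z)=\prod_{j=1}^M(z-z_j)^{n_j},\qquad D=\{r<|P(z)|<1/r\}.
\end{equation}
For small $r>0$, the complement of $D$ on the Riemann sphere consists of disjoint smooth disks, one around each $z_j$ and one around infinity. So $D$ is a bounded domain with $M$ holes. It is admissible with $F=P/r$ and $L=2\ln(1/r)$, and
\begin{equation}
g=\frac12\bigg|\sum_{j=1}^M\frac{n_j}{z-z_j}\bigg|^2,\qquad
\Psi_\nu=\sqrt{2m}\,\lambda\,\sn\!\Big(\lambda\ln\frac{|P|}{r}\,\Big|\,m\Big)\Big(\frac{P}{|P|}\Big)^{\nu}.
\end{equation}
The circulation around the $j$th hole is $2\pi\nu n_j$. The branch points of $F$ in $D$ are stagnation points of the flow.

\subsection{Approximation of a given domain}

Any smooth bounded domain $D_0$ with at least one hole can be approximated by admissible domains. Let $\eta_0$ be harmonic in $D_0$, equal to $1$ on the outer boundary and to $0$ on the others. Pick a point $z_j$ in each hole and set $\tilde\eta=\eta_0+\sum_ja_j\ln|z-z_j|$. There are arbitrarily small $a_j$ for which the fluxes of $\nabla\tilde\eta$ around all holes are rational multiples of $2\pi$. Let $\ell$ be a common denominator of these rationals, and let $\tilde\theta$ be the harmonic conjugate of $\tilde\eta$. Then $F=\exp[\ell(\tilde\eta-a_0+i\tilde\theta)]$ is single valued.

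By the Hopf lemma $\nabla\eta_0\ne0$ near $\partial D_0$. Taking first $a_0>0$ and then the $a_j$ small, we obtain an admissible domain $\{a_0<\tilde\eta<1-a_0\}$ of the same connectivity, whose boundary is as close to $\partial D_0$ as desired.

\subsection{Stable flows in a fixed trap}

Multiplying Eq.~(\ref{ode}) by $\sin(\pi\eta/L)$ and integrating gives $2m\lambda^2=\max\phi^2\ge\cE-\pi^2/L^2$. Together with Eq.~(\ref{bounds}), this yields $\nu_c^2\ge\frac38(\varepsilon-\nu^2-\pi^2/L^2)$. Hence, for $\varepsilon>\pi^2/L^2$, one pair of potentials (\ref{pot}) supports stable flows with all integers $\nu$ such that
\begin{equation}
\nu^2\le\frac{3}{11}\Big(\varepsilon-\frac{\pi^2}{L^2}\Big).
\end{equation}
In particular, each of the circulation patterns above is stable when $\varepsilon$ is large enough.

\section{Stability of the flows}

\subsection{The second variation as a sum of squares}

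We introduce the operators
\begin{equation}
\cL_-=-\partial_\eta^2+\phi^2-\cE,\qquad \cL_+=\cL_-+2\phi^2
\end{equation}
on $(0,L)$ with zero boundary conditions, and write $\langle f\rangle=\int_0^Lf\,d\eta$. Since $\cL_-\phi=0$ and $\phi>0$, the operator $\cL_-$ is nonnegative and $\cL_+$ is positive definite. By the maximum principle, the solution of
\begin{equation}\label{chi}
\cL_+\chi=\phi,\qquad\chi(0)=\chi(L)=0
\end{equation}
is positive in $(0,L)$, with simple zeros at the ends. Differentiating Eq.~(\ref{ode}) shows that $\chi=\partial_\cE\phi$. We define
\begin{equation}\label{defs}
c^2=\frac{\langle\phi^2\rangle}{\langle\phi\chi\rangle},\qquad
J(\eta)=\int_0^\eta(c^2\phi\chi-\phi^2)\,d\eta',\qquad
h=\frac{J}{c\,\phi\chi},\qquad s=\frac{2\nu}{c},
\end{equation}
with $c>0$. This choice of $c$ gives $J(L)=0$. Thus $J$ vanishes to third order at both walls, and $h$ is continuous on $[0,L]$ and zero at the ends. In Sec.~IV\,B we find that $c=2\nu_c$.

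Let $u$ and $v$ be smooth and compactly supported. We factor out positive solutions, which is Jacobi's classical substitution (for its use in Ginzburg-Landau theory see Ref.~\cite{LM}), but we take different factors for the two components:
\[
u=\chi(\eta)f,\qquad v=\phi(\eta)b .
\]
We have $\int|\nabla(\chi f)|^2=\int(\chi^2|\nabla f|^2-|\nabla\eta|^2\chi\chi''f^2)$, and similarly for $\phi b$. Using also $\nabla\theta\cdot\nabla\eta=0$, we obtain
\begin{equation}\label{Q2}
Q=\int_D\Big\{\chi^2|\nabla f|^2+\phi\chi|\nabla\eta|^2f^2+\phi^2|\nabla b|^2+4\nu\,\phi\chi f\,\nabla\theta\cdot\nabla b\Big\}d\br .
\end{equation}

The key step is to introduce the vector field
\begin{equation}\label{A}
\bA=\frac{\phi f}{c}\nabla\theta-h\chi\nabla^\perp f .
\end{equation}
By Eq.~(\ref{defs}), $\phi\bA=c\,\phi\chi f\nabla\theta-c^{-1}\nabla^\perp(Jf)$. The last term is divergence free, so its product with $\nabla b$ integrates to zero. Hence
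\begin{equation}\label{cross}
4\nu\int_D\phi\chi f\,\nabla\theta\cdot\nabla b\,d\br=2s\int_D\phi\,\bA\cdot\nabla b\,d\br .
\end{equation}
Next, since $\nabla\theta\cdot\nabla^\perp f=\nabla\eta\cdot\nabla f$,
\[
|\bA|^2=\frac{\phi^2f^2}{c^2}|\nabla\eta|^2-\frac{J}{c^2}\nabla\eta\cdot\nabla(f^2)+h^2\chi^2|\nabla f|^2 .
\]
We integrate the middle term by parts, using $\nabla\cdot(J\nabla\eta)=(c^2\phi\chi-\phi^2)|\nabla\eta|^2$, and find
\begin{equation}\label{A2}
\int_D|\bA|^2d\br=\int_D\big(\phi\chi|\nabla\eta|^2f^2+h^2\chi^2|\nabla f|^2\big)d\br .
\end{equation}
Completing the square in Eq.~(\ref{Q2}) with the help of Eqs.~(\ref{cross}) and (\ref{A2}) gives the identity
\begin{equation}\label{sos}
Q=\int_D\Big\{(1-s^2h^2)\,\chi^2|\nabla f|^2+(1-s^2)\,\phi\chi|\nabla\eta|^2f^2+\big|\phi\nabla b+s\bA\big|^2\Big\}d\br .
\end{equation}
The derivation never divides by $|\nabla\eta|$, so branch points cause no difficulty. All terms are nonnegative for $|s|\le1$, provided that $|h|\le1$.

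\subsection{Evaluation of $c$ and the bound $|h|<1$}

We now show that
\begin{equation}\label{key}
c=2\nu_c\quad\text{and}\quad\max_{[0,L]}|h|<1\qquad\text{for every } m\in(0,1).
\end{equation}
Under a change of $\lambda$, the quantities $\phi$, $c$, and $J$ scale as $\lambda$, while $\chi$ scales as $1/\lambda$. Thus $h$ depends only on $\lambda\eta$ and $m$. We may set $\lambda=1$, so that $L=2K$ and $\cE=1+m$.

Let $S=\sn(\eta|m)$, $\sigma=S^2$, and $w=SS'$. Then
\begin{equation}\label{rules}
S''=(2m\sigma-\cE)S,\quad \sigma'=2w,\quad w^2=\sigma(1-\cE\sigma+m\sigma^2),\quad w'=1-2\cE\sigma+3m\sigma^2 .
\end{equation}
The number $\beta$ in Eq.~(\ref{nuc}) is the mean value of $m\sigma$, so $0<\beta<m$. The Jacobi zeta function $Z=\int_0^\eta(\beta-m\sigma)\,d\eta'$ vanishes at $0$, $K$, and $2K$. The constants
\begin{equation}
p=m-\beta^2,\qquad q=\cE-2\beta,\qquad \kappa=2m-\cE\beta
\end{equation}
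are positive, because $q=p+(1-\beta)^2$ and $\kappa=m(1-\beta)+(m-\beta)$. They satisfy
\begin{equation}\label{rel}
\kappa=2p-\beta q,\qquad \beta\kappa+mq=\cE p .
\end{equation}

First we compute $\chi$. Here $\cL_+=-\partial_\eta^2+6m\sigma-\cE$ and $\cL_+S'=0$. Equation~(\ref{rules}) gives
\begin{gather*}
\cL_+S=4m\sigma S,\qquad \cL_+S^3=(-6+8\cE\sigma-6m\sigma^2)S,\\
\cL_+(ZS')=\big[2m+2\beta\cE-4m(\cE+\beta)\sigma+6m^2\sigma^2\big]S .
\end{gather*}
Therefore $X=(\cE-\beta)S-mS^3-ZS'$ satisfies $\cL_+X=2\kappa S$. It vanishes at both walls, so $\chi=\sqrt{2m}\,X/(2\kappa)$. Put
\begin{equation}\label{YR}
Y=SX=\sigma(\cE-\beta-m\sigma)-Zw,\qquad R=(1-\beta\sigma)Z-\beta w .
\end{equation}
Then $\phi\chi=mY/\kappa$, so $Y>0$ on $(0,2K)$. Direct differentiation yields
\begin{equation}\label{Rp}
R'=2\beta Y-p\sigma .
\end{equation}
Since $R(0)=R(2K)=0$, we have $2\beta\langle Y\rangle=p\langle\sigma\rangle$. Substitution in Eq.~(\ref{defs}) gives
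\begin{equation}\label{hform}
c^2=\frac{4\beta\kappa}{p},\qquad J=\frac{2m}{p}R,\qquad h=\gamma\frac{R}{Y},\qquad \gamma=\sqrt{\frac{\kappa}{\beta p}} .
\end{equation}
The first of these formulas is $c=2\nu_c$.

Under $\eta\to2K-\eta$ the function $Y$ is even and $R$ is odd. It is therefore enough to prove that $0<h<1$ on $(0,K)$, where $w>0$; note that $h(0)=h(K)=0$. We use two identities:
\begin{align}
\sigma(q-p\sigma)&=wR+(1-\beta\sigma)Y,\label{id1}\\
\sigma(q-p\sigma)\,Y'&=\sigma(q-\kappa\sigma)R+w(2q-3p\sigma)Y.\label{id2}
\end{align}
In the first one the terms with $Z$ cancel, and the rest follows from Eq.~(\ref{rules}). For the second we insert $Y'=w(2\cE-3\beta-3m\sigma)-Zw'$ and compare the terms with and without $Z$. This leaves the polynomial identities
\begin{align*}
-(q-p\sigma)(1-2\cE\sigma+3m\sigma^2)&=(q-\kappa\sigma)(1-\beta\sigma)-(2q-3p\sigma)(1-\cE\sigma+m\sigma^2),\\
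(q-p\sigma)(2\cE-3\beta-3m\sigma)&=-\beta(q-\kappa\sigma)+(2q-3p\sigma)(\cE-\beta-m\sigma),
\end{align*}
which hold by Eq.~(\ref{rel}).

For the lower bound, Eqs.~(\ref{Rp}) and (\ref{id1}) give
\[
\Big(\frac{R}{1-\beta\sigma}\Big)'=\frac{\sigma\,(2\beta q-p-\beta p\sigma)}{(1-\beta\sigma)^2}.
\]
The bracket in the numerator is strictly decreasing on $(0,K)$, and $R$ vanishes at $0$ and at $K$. So the derivative changes sign exactly once, from positive to negative. Hence $R>0$ and $h>0$ on $(0,K)$.

For the upper bound we start from $h'=\gamma R'/Y-hY'/Y$. We eliminate $R'$ by Eq.~(\ref{Rp}), $\sigma/Y$ by Eq.~(\ref{id1}), and $Y'/Y$ by Eq.~(\ref{id2}). The result is
\[
(q-p\sigma)h'=\gamma(2\beta q-p-\beta p\sigma)-\frac{q-\kappa\sigma}{\gamma}\,h^2-\frac{2w}{\sigma}(q-p\sigma)h .
\]
Now $\gamma^2\beta p=\kappa$, and the first relation in Eq.~(\ref{rel}) gives
\[
\kappa(2\beta q-p)-\beta pq=(2p-\beta q)(2\beta q-p)-\beta pq=-2(p-\beta q)^2 .
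\]
Thus $h$ obeys the Riccati equation
\begin{equation}\label{ric}
\gamma\,(q-p\sigma)\Big(h'+\frac{2w}{\sigma}h\Big)=(q-\kappa\sigma)(1-h^2)-\frac{2(p-\beta q)^2}{\beta p}.
\end{equation}
Suppose that $h$ reaches the value $1$ in $(0,K)$. At the first such point $h'\ge0$. But $q-p\sigma>0$, so Eq.~(\ref{ric}) gives $h'\le-2w/\sigma<0$ there. This contradiction proves (\ref{key}). From now on $\lambda$ is again arbitrary, and $s=\nu/\nu_c$.

\subsection{Nonlinear stability below the threshold}

Let $D$ be admissible and $|s|\le1$. By Eqs.~(\ref{sos}) and (\ref{key}), $Q\ge0$ for smooth compactly supported perturbations. By density and Fatou's lemma, $Q$ is bounded below by the right-hand side of Eq.~(\ref{sos}) for every $\xi\in H_0^1(D)$.

Suppose that $Q=0$. The first term of Eq.~(\ref{sos}) shows that $f$ is constant. If $|s|<1$, the second term gives $f=0$. If $|s|=1$, the third gives $\nabla b=-(sf/c)\nabla\theta$. As $b$ is single valued and $\theta$ is not, again $f=0$. In both cases $b$ is then constant. So $Q$ vanishes only on the real multiples of $i\Psi_\nu$.

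The rest is the standard energy method~\cite{GSS}. By Eq.~(\ref{H}), $Q-\|\nabla\xi\|^2$ contains no derivatives of $\xi$, so it is weakly continuous on $H^1_0(D)$. We claim that $Q\ge C_0\|\nabla\xi\|^2$, with some $C_0>0$, for all $\xi$ orthogonal to $i\Psi_\nu$ in the real scalar product of $H^1_0$. Otherwise there is a sequence of such $\xi_n$ with $\|\nabla\xi_n\|=1$ and $Q[\xi_n]\to0$. A weak limit of a subsequence has $Q\le0$ and is orthogonal to $i\Psi_\nu$, so it is zero. Along this subsequence $Q[\xi_n]\to1$, a contradiction.

If $\alpha$ is the phase that realizes $\dist(\Psi)$, then $\xi=e^{-i\alpha}\Psi-\Psi_\nu$ satisfies this orthogonality condition. Hence, with positive constants $C_1$ and $C_2$,
\begin{equation}\label{coer}
C_1\dist(\Psi)^2\le H[\Psi]-H[\Psi_\nu]\le C_2\dist(\Psi)^2
\end{equation}
whenever $\dist(\Psi)$ is small.

In a planar domain, with bounded real potentials, Eq.~(\ref{gp}) has a unique solution, continuous in $H^1_0$, for each initial state in $H_0^1$. This solution conserves the energy and can be continued as long as its $H^1_0$ norm stays bounded~\cite{Caz}. Changing the potentials by at most $\delta$ changes $H[\Psi]-H[\Psi_\nu]$ by at most $C_3\delta\dist(\Psi)$. With $d(t)=\dist(\Psi(t))$, conservation of energy and Eq.~(\ref{coer}) give
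\[
C_1d(t)^2-C_3\delta\,d(t)\le C_2d(0)^2+C_3\delta\,d(0)
\]
for as long as $d(t)$ remains in the range of validity of Eq.~(\ref{coer}). This implies Eq.~(\ref{stab}) on that time interval. If $\delta_0$ is small enough, then by continuity $d(t)$ never leaves the range, and part (i) is proved.

\subsection{Instability above the threshold}

The function $\sn(\lambda\eta|m)\dn(\lambda\eta|m)$ is a positive eigenfunction of $\cL_+$ with eigenvalue $3m\lambda^2$, which is therefore the lowest one. It follows that
\begin{equation}\label{gap}
3m\lambda^2\langle\chi^2\rangle\le\langle\phi\chi\rangle,\qquad 3m\lambda^2\langle\phi\chi\rangle\le\langle\phi^2\rangle .
\end{equation}
The Cauchy-Schwarz inequality gives $\langle\phi^2\rangle^2\le\langle\phi\,\cL_+\phi\rangle\langle\phi\chi\rangle$, and $\langle\phi\,\cL_+\phi\rangle=2\langle\phi^4\rangle<4m\lambda^2\langle\phi^2\rangle$. Thus $3m\lambda^2\le c^2<4m\lambda^2$, which is Eq.~(\ref{bounds}).

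Consider the perturbation
\begin{equation}\label{trial}
u=\chi\cos(k\theta+\alpha),\qquad v=-\frac{s}{ck}\,\phi\sin(k\theta+\alpha).
\end{equation}
In an admissible domain we may take $k=1$. Equations~(\ref{cover}) and (\ref{Q}) then give
\begin{equation}\label{Qtrial}
Q=\pi\cN\big[k^2\langle\chi^2\rangle+(1-s^2)\langle\phi\chi\rangle\big].
\end{equation}
This is negative if $\nu^2-\nu_c^2>\nu_c^2\langle\chi^2\rangle/\langle\phi\chi\rangle$. By Eqs.~(\ref{gap}) and (\ref{bounds}), the right-hand side of this inequality is smaller than $1/3$. So $Q<0$ under the assumption of part (ii).

As the phase $\alpha$ and an overall amplitude vary, the perturbations (\ref{trial}) fill a plane on which $Q$ is negative definite. This plane contains a nonzero $\xi$ with ${\rm Re}\int\overline\Psi_\nu\xi\,d\br=0$. Rescaling $\Psi_\nu+\tau\xi$ to the norm of $\Psi_\nu$ changes it by $O(\tau^2)$. The energy of the rescaled state is $H[\Psi_\nu]+\tau^2Q/2+O(\tau^3)$, so it decreases at a fixed number of atoms.

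With damping, the linearized equation reads $\partial_t\xi=-(i+\Gamma){\cal H}\xi$. Here ${\cal H}$ is the real-linear self-adjoint operator associated with the form $Q/2$; it is bounded below and has discrete spectrum. Let $-\mu_0$ be its negative eigenvalue closest to zero. Then
\[
\frac{d}{dt}(-Q)=4\Gamma\|{\cal H}\xi\|^2\ge2\Gamma\mu_0\,(-Q).
\]
Since $-Q\le{\rm const}\,\|\xi\|^2$, any perturbation with $Q<0$ grows exponentially. This proves part (ii).

\subsection{The straight channel and the half-plane}

In the channel, Eqs.~(\ref{sos}) and (\ref{key}) give $Q\ge0$ for $|\nu|\le\nu_c$. If $|\nu|>\nu_c$, we choose $k$ so small that the bracket in Eq.~(\ref{Qtrial}) is negative, and cut off the perturbation (\ref{trial}) outside a long interval of $y$. The negative contribution to $Q$ grows with the length of the interval, while the cutoff contributes a bounded amount. This proves part (iii) and completes the proof of the Theorem.

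The result can be read as a bound on the excitation spectrum of the channel at rest. A mode with wave number $k>0$ and frequency $\omega>0$ satisfies $(\cL_++k^2)U=2\omega W$ and $(\cL_-+k^2)W=2\omega U$, whence $\langle UW\rangle>0$. For $u=U\cos ky$, $v=-W\sin ky$, and $\nu=\nu_c$, the value of $Q$ per unit length is $2(\omega-\nu_ck)\langle UW\rangle$. Consequently
\begin{equation}
\omega(k)\ge\nu_ck
\end{equation}
for every branch, every $k$, and every width. In terms of the line density $n=\langle\phi^2\rangle$ and the chemical potential $\mu=\cE/2$, Eq.~(\ref{defs}) says that $\nu_c^2=n\,d\mu/dn$. This is the usual hydrodynamic expression for the squared sound speed~\cite{PS}. What the Theorem adds is that no wave of finite length is slower.

The method also applies to the original solutions of Ref.~\cite{YKYL}, for which $D$ is mapped onto the half-plane $\eta>0$. For the ``dark soliton'' profile we scale to $\cE=2$ and put $T=\tanh\eta$. Then $\phi=\sqrt2\,T$, and Eq.~(\ref{sos}) holds with
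\[
\chi=\frac{\sqrt2}{4}\big(T+\eta\sech^2\eta\big),\qquad c=2,\qquad
h=\frac{T-\eta\sech^2\eta}{T\,(T+\eta\sech^2\eta)} .
\]
Here $h>0$, and $h<1$ is equivalent to the evident inequality $T<\eta(1+T)^2$. So $Q\ge0$ if $\nu^2\le\cE/2$. Above this value, the perturbation (\ref{trial}) with small $k$, cut off to a large region far from the wall, gives $Q<0$. This limiting case agrees with Anglin's finding~\cite{Anglin}.

The periodic profiles of Ref.~\cite{YKYL} behave differently. On an interval containing two arches of $\phi$ the operator $\cL_-$ has a negative eigenvalue, because its zero mode changes sign. Take $u=0$, and let $v$ be the corresponding eigenfunction times a slowly varying cutoff in $\theta$. Then $Q<0$, so these solutions are energetically unstable for every $\nu$.

\section{The generalized conformal mapping}

Reference~\cite{YKYL} also obtained nonproportional potentials from generalized Cauchy-Riemann equations, $\rho^2(\hat\eta)\nabla^\perp\hat\eta=\nabla\theta$. In that setting $\eta=\int\rho^2d\hat\eta$ is harmonic, and the resulting potentials have the form
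\begin{equation}\label{gpot}
V_{\rm ext}=\frac{{\cal U}(\eta)-\varepsilon}{2}\,|\nabla\eta|^2,\qquad g=\frac{G(\eta)}{2}\,|\nabla\eta|^2 .
\end{equation}
We consider such potentials in an admissible domain or in the channel, with ${\cal U}$ and $G>0$ smooth on $[0,L]$. The function (\ref{sol}) is a solution when
\[
-\phi''+{\cal U}\phi+G\phi^3=\cE\phi,\qquad \phi(0)=\phi(L)=0 .
\]
One may prescribe $G$ and any smooth profile $\phi$, positive in $(0,L)$, with simple zeros and $\phi''=0$ at the ends, and read off ${\cal U}$ from this equation.

Put $\cL_-=-\partial_\eta^2+{\cal U}+G\phi^2-\cE$ and $\cL_+=\cL_-+2G\phi^2$, and define $\chi$, $c$, and $h$ by Eqs.~(\ref{chi}) and (\ref{defs}). The derivation of Eq.~(\ref{sos}) used only the relations $\cL_-\phi=0$ and $\cL_+\chi=\phi$ and the positivity of $\phi$ and $\chi$. So the identity holds without change. With $h_*=\max|h|<\infty$, the argument of Sec.~IV\,C proves nonlinear stability in every admissible domain for
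\begin{equation}\label{gen}
|\nu|<\frac{c}{2\max(1,h_*)} .
\end{equation}
By Sec.~IV\,E, the Landau velocity of the corresponding channel lies between the right-hand side of Eq.~(\ref{gen}) and the sound speed $c/2$. The two velocities thus coincide whenever $h_*\le1$, a condition that involves only ordinary differential equations.

This condition survives small changes of the trap. Since $\cL_+$ is invertible, the implicit function theorem shows that $\phi$ and $\chi$ depend continuously in $C^2[0,L]$ on ${\cal U}$ and $G$ in the uniform norm. Their zeros at the walls are simple, so $h_*$ is continuous as well. As the inequality in (\ref{key}) is strict, the Landau velocity remains exactly equal to the sound speed for all sufficiently small ${\cal U}$ and $G-1$, at given $L$ and $\cE$.

\section{Conclusion}

We have extended the conformal construction of exact 2D superfluid flows to bounded domains with closed walls, bounded potentials, and quantized circulations. It covers every smooth ring, gives explicit domains with any number of holes, and approximates every smooth multiply connected domain. The flows are nonlinearly stable, also against small errors in the potentials, up to the value $\nu_c$ of Eq.~(\ref{nuc}), and they are energetically unstable once $\nu^2$ exceeds $\nu_c^2$ by $1/3$. For a hard-wall channel of any width, $\nu_c$ is the exact Landau critical velocity.

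Some questions remain open. In bounded domains we have not decided the window $\nu_c^2<\nu^2<\nu_c^2+1/3$. Above it we have proved energetic and dissipative instability, but not instability of the conservative dynamics. In unbounded domains our statements concern the sign of the second variation only. Finally, a given domain with two or more holes need not be admissible, and then the construction applies only after an arbitrarily small deformation of its walls.

\end{document}
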